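\documentclass[hidelinks,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\LG}{\mathbb L_{\star}[G]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{eg}[lemma]{Example}
\newtheorem*{definition*}{Definition}

\title{The 24 Types of Semilinear Representation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short, self-contained proof of the theorem of Rumynin and Taylor that irreducible semilinear representations over a quadratic extension fall into 24 types. One relation between stabilisers in the Klein four-group leaves eight patterns, and one relation between dimensions completes them. We also show that all 24 types occur for finite groups, including the type whose existence was left open.
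\end{abstract}

\maketitle

\section*{Introduction}

Dyson's Tenfold Way \cite{Dyson} sorts into ten classes the irreducible complex representations of a group in which a subgroup of index two acts linearly and the other coset acts antilinearly. Modern treatments \cite{RT21,GM} relate it to the ten real graded division algebras. Recently Rumynin and Taylor \cite{RT} extended the classification to all quadratic field extensions of characteristic other than two. Our aim is a simple proof of their theorem. The setting is the following:
\begin{itemize}
\item $G$ is any group, finite or not, and $H$ is a subgroup of index two;
\item $\bL/\bK$ is a quadratic field extension with $\operatorname{char}\bK\neq2$, and $\lambda\mapsto\overline\lambda$ is its non-trivial automorphism;
\item $\LG$ is the skew group algebra, in which $g\lambda=\lambda g$ for $g\in H$ and $g\lambda=\overline\lambda g$ for $g\notin H$. Its modules are the semilinear representations of $G$.
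\end{itemize}
All modules are finite-dimensional over $\bK$.

\subsection*{The Type of $V$}
The \emph{diamond} consists of five algebras and six extensions between them, which we call its \emph{edges} and number from 1 to 6:
\[
\begin{array}{lll}
(1)\ \ \bK[G]\subset\bL[G],\quad &(2)\ \ \bK[H]\subset\bL[H],\quad &(3)\ \ \bL[H]\subset\LG,\\[2pt]
(4)\ \ \bL[H]\subset\bL[G], &(5)\ \ \bK[H]\subset\bK[G], &(6)\ \ \bK[G]\subset\LG.
\end{array}
\]
For an extension $A\subset B$, a simple $A$-module $M$ lies \emph{under} a simple $B$-module $N$, and $N$ lies \emph{over} $M$, if $M$ embeds in $\Res N$. On each edge such a pair is in exactly one of four cases (Lemma~\ref{lem:edge}):
\begin{itemize}
\item Case 1: $\Ind M$ is a sum of two non-isomorphic simple modules;
\item Case 2: $\Res N$ is a sum of two non-isomorphic simple modules;
\item Case 3(a): $\Ind M\cong N\oplus N$;
\item Case 3(b): $\Res N\cong M\oplus M$.
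\end{itemize}
On each of the first three edges only three cases arise, and they are renamed. The letters A, B, C stand for 3(b), 1, 3(a) on edges 1 and 2, and for 3(a), 2, 3(b) on edge 3.

Let $V$ be a simple $\bL[H]$-module. Choose simple modules
\[
X\ \text{ of }\bK[H],\qquad Z\ \text{ of }\bL[G],\qquad W\ \text{ of }\LG,\qquad U\ \text{ of }\bK[G],
\]
with $X$ under $V$, with $Z$ and $W$ over $V$, and with $U$ under $Z$. Then on each of the six edges one chosen module lies under the other, and the resulting case depends only on $V$ (Lemma~\ref{lem:defined}).

\begin{definition*}[\cite{RT}]
The \emph{type} $\mathfrak T(V)$ is the list of the cases on edges $1,\dots,6$.
\end{definition*}

\subsection*{Classification of Types}
The main result is \cite[Thm.\ A]{RT}.

\begin{theoremA}
For every simple $\bL[H]$-module $V$, the type $\mathfrak T(V)$ is one of the 24 entries of Table~\ref{tab:types}.
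\end{theoremA}

Examples of 23 of these types are given in \cite[Ch.\ 3, \S6]{RT}, where the existence of type 21 is posed as a problem. We obtain all 24 from a single construction, so the list cannot be shortened.

\begin{theoremB}
Each of the 24 types occurs with $G$ finite, $\bK=\bQ$, and $\bL=\bQ(i)$ or $\bQ(\sqrt{-3})$.
\end{theoremB}

Theorem A is proved in Sections~\ref{sect:edge} and~\ref{sect:diamond}, from Schur's Lemma and Frobenius reciprocity alone. Theorem B is proved in Section~\ref{sect:realise}.

\subsection*{Relation to Earlier Work}
The proof in \cite[Ch.\ 3, \S\S1--3]{RT} derives the four cases from a list of axioms, and verifies the axioms separately for the different kinds of edge, in part through the semilinear theory of \cite{Taylor}. It then runs through twelve cases, several with subcases, arguing in turn with twists of modules and with dimensions of endomorphism algebras.

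We take these two ingredients from \cite{RT}, including the actions of the Klein four-group $K_4$ on $\bL[H]$-modules and $\bL[G]$-modules. What we add is a way to use each ingredient once. A single action of $K_4$ on the whole diamond obeys the same rule on every edge (Corollary~\ref{cor:rule}); instances of this rule appear inside the case analysis of \cite{RT}. The rule leaves eight patterns, in which the undetermined entries are signs. The signs are then found from one pair of linear equations, common to all the patterns.

Lemma~\ref{lem:edge} is Clifford's theory \cite{Clifford} in index two, and its table is that of \cite[Ch.\ 3, \S1]{RT}. We prove it directly for crossed products, which covers all six edges together. Over $\mathbb C$, the two crossed product structures on $\LG$ were noted in \cite{RT21}. The small graded algebras in Section~\ref{sect:realise} are the basic odd and even examples of Wall \cite{Wall}.

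\section{Extensions of Index Two}\label{sect:edge}

For a module $M$, put $e(M)=\dim_{\bK}\End(M)$. The \emph{twist} of $M$ by an algebra automorphism $\varphi$ is the same vector space with $x$ acting as $\varphi(x)$. Twisting by an inner automorphism does not change the isomorphism class.

Let $A\subset B$ be $\bK$-algebras, and suppose that $t\in B$ is a unit with
\begin{equation}\label{eq:crossed}
B=A\oplus tA,\qquad tA=At,\qquad t^2\in A.
\end{equation}
Write $M'$ for the twist of an $A$-module $M$ by $x\mapsto t^{-1}xt$. Write $N'$ for the twist of a $B$-module $N$ by $x+ty\mapsto x-ty$, where $x,y\in A$. Note that $\Ind M=B\otimes_AM=(1\otimes M)\oplus(t\otimes M)$, and recall Frobenius reciprocity:
\begin{equation}\label{eq:frob}
\Hom_B(\Ind M,N)\cong\Hom_A(M,\Res N).
\end{equation}
Thus the simple modules over a simple module $M$ are the simple quotients of $\Ind M$. In particular, there is at least one.

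\begin{lemma}\label{lem:edge}
If $M$ lies under $N$, then exactly one row of the following table holds.
\[
\begin{array}{cccccc}
\toprule
\text{Case}&\Res N&\Ind M&M\cong M'&N\cong N'&e(N)/e(M)\\
\midrule
1&M&N\oplus N'&\text{yes}&\text{no}&1\\
2&M\oplus M'&N&\text{no}&\text{yes}&1\\
3(\mathrm a)&M&N\oplus N&\text{yes}&\text{yes}&1/2\\
3(\mathrm b)&M\oplus M&N&\text{yes}&\text{yes}&2\\
\bottomrule
\end{array}
\]
In particular, the simple modules under $N$ are $M$ and $M'$, and those over $M$ are $N$ and $N'$.
\end{lemma}

\begin{proof}
Regard $M$ as a subspace of $N$. Then $tM$ is a simple $A$-submodule isomorphic to $M'$, and $M+tM$ is a $B$-submodule. So either $N=M=tM$ or $N=M\oplus tM$.

If $N=M=tM$, then $M\cong M'$. The $B$-linear map
\[
\Ind M\to N\oplus N',\qquad 1\otimes m+t\otimes n\mapsto(m+tn,\ m-tn),
\]
is bijective, because $2$ and $t$ are invertible. This gives Case 1 or 3(a).

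If $N=M\oplus tM$, then $N\cong\Ind M$, and $m+tn\mapsto m-tn$ is an isomorphism $N\to N'$. This gives Case 2 or 3(b).

The last column follows by taking dimensions in \eqref{eq:frob}.
\end{proof}

\section{Symmetries of the Diamond}\label{sect:diamond}

Fix $\omega\in G\setminus H$ and $\alpha\in\bL^\times$ with $\overline\alpha=-\alpha$. Let $\pi\colon G\to\{\pm1\}$ be the homomorphism with kernel $H$.

\subsection{The Action of $K_4$}
The formulas
\[
a(\lambda g)=\overline\lambda g,\qquad b(\lambda g)=\pi(g)\lambda\,\omega^{-1}g\omega,\qquad c=ab
\]
define $\bK$-algebra automorphisms of all five algebras, compatible with the six inclusions. The automorphisms $a$ and $b$ commute, $a^2=1$, and $b^2$ is conjugation by $\omega^2\in H$, which is inner in each algebra. Hence twisting gives an action of $K_4=\{1,a,b,c\}$ on the isomorphism classes of simple modules of each algebra. This action preserves $e$ and the relation of lying under. Let $S_M\leq K_4$ be the stabiliser of $M$.

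Each edge satisfies \eqref{eq:crossed}, with $t$ as in Table~\ref{tab:edges}. The table also records the automorphisms defining $M'$ and $N'$, where $p(\lambda g)=\pi(g)\lambda g$, and it assigns to each edge an element $s\in K_4$.

\begin{table}[ht]
\caption{The Six Edges}\label{tab:edges}
\centering
$\begin{array}{ccccccc}
\toprule
\text{Edge}&A\subset B&(M,N)&t&M'&N'&s\\
\midrule
1&\bK[G]\subset\bL[G]&(U,Z)&\alpha&1&a&a\\
2&\bK[H]\subset\bL[H]&(X,V)&\alpha&1&a&a\\
3&\bL[H]\subset\LG&(V,W)&\omega&c&p&c\\
4&\bL[H]\subset\bL[G]&(V,Z)&\omega&b&p&b\\
5&\bK[H]\subset\bK[G]&(X,U)&\omega&b&p&b\\
6&\bK[G]\subset\LG&(U,W)&\alpha&p&a&b\\
\bottomrule
\end{array}$
\end{table}

\begin{lemma}\label{lem:twist}
We have $a\in S_U\cap S_X$ and $c\in S_W$. On every edge, $M'\cong sM$ and $N'\cong sN$.
\end{lemma}

\begin{proof}
On $\bK[H]$ and $\bK[G]$, the automorphism $a$ is the identity. On $\bK[G]$ and $\bL[G]$, the automorphisms $b$ and $p$ differ by conjugation by $\omega$. On $\LG$, the automorphisms $p$ and $c$ are conjugation by $\alpha$ and by $\alpha\omega$ respectively, so $a$ and $b$ also differ by an inner automorphism. Thus in each row of Table~\ref{tab:edges} the last three entries agree up to inner automorphisms of the algebra concerned.
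\end{proof}

\begin{cor}\label{cor:rule}
Let $M$ lie under $N$ on an edge with element $s$. Then
\begin{equation}\label{eq:rule}
s\in S_M\cup S_N\qquad\text{and}\qquad\langle S_M,s\rangle=\langle S_N,s\rangle.
\end{equation}
The pair is in Case 1 if $s\notin S_N$, in Case 2 if $s\notin S_M$, and in Case 3(a) or 3(b) otherwise.
\end{cor}

\begin{proof}
Everything but the equality is read off from Lemmas~\ref{lem:edge} and~\ref{lem:twist}. By the same lemmas, $\{N,sN\}$ is the set of simple modules over $\{M,sM\}$, and $\{M,sM\}$ is the set of simple modules under $\{N,sN\}$. These two sets therefore have the same stabiliser in $K_4$, which is the equality.
\end{proof}

\begin{lemma}\label{lem:defined}
The module $X$ lies under $U$, and $U$ lies under $W$. The six cases do not depend on the choice of $X$, $Z$, $W$ and $U$.
\end{lemma}

\begin{proof}
Both $Z$ and $W$ contain $V$, and hence $X$. As a $\bK[G]$-module, $Z$ is a sum of copies of $U$, so $X$ lies under $U$. As a $\bK[G]$-module, $W$ is semisimple, and its simple summands form a $\langle b\rangle$-orbit. One of them lies over $X$, so it is $U$ or $bU$. Thus $U$ lies under $W$.

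Each of the four modules is unique up to the action of $K_4$. The cases are determined by stabilisers and by $e$, and both are constant on orbits, since $K_4$ is abelian.
\end{proof}

\subsection{Proof of Theorem A}
Apply \eqref{eq:rule} to edge 4. It says that one of $S_V$ and $S_Z$ is obtained from the other by adjoining $b$. Of the five subgroups of $K_4$, two contain $b$ and three do not, so there are $2+2\cdot3=8$ possible pairs $(S_V,S_Z)$. On edges 1, 2 and 3, the same rule and Lemma~\ref{lem:twist} give the other stabilisers:
\[
S_U=\langle S_Z,a\rangle,\qquad S_X=\langle S_V,a\rangle,\qquad S_W=\langle S_V,c\rangle.
\]
By Corollary~\ref{cor:rule}, the type therefore follows one of the patterns in Table~\ref{tab:patterns}. A star denotes Case 3(a) or 3(b); on the first three edges, that is A or C.

\begin{table}[ht]
\caption{The Eight Patterns}\label{tab:patterns}
\centering
$\begin{array}{c|ccccc|cccccc}
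\toprule
&S_V&S_Z&S_U&S_X&S_W&\multicolumn{6}{c}{\text{Edges }1,\dots,6}\\
\midrule
\text{(i)}&K_4&K_4&K_4&K_4&K_4&*&*&*&*&*&*\\
\text{(ii)}&K_4&\langle c\rangle&K_4&K_4&K_4&\mathrm B&*&*&1&*&*\\
\text{(iii)}&K_4&\langle a\rangle&\langle a\rangle&K_4&K_4&*&*&*&1&1&2\\
\text{(iv)}&\langle a\rangle&K_4&K_4&\langle a\rangle&K_4&*&*&\mathrm B&2&2&*\\
\text{(v)}&\langle c\rangle&K_4&K_4&K_4&\langle c\rangle&*&\mathrm B&*&2&*&1\\
\text{(vi)}&\langle b\rangle&\langle b\rangle&K_4&K_4&K_4&\mathrm B&\mathrm B&\mathrm B&*&*&*\\
\text{(vii)}&\langle b\rangle&1&\langle a\rangle&K_4&K_4&\mathrm B&\mathrm B&\mathrm B&1&1&2\\
\text{(viii)}&1&\langle b\rangle&K_4&\langle a\rangle&\langle c\rangle&\mathrm B&\mathrm B&\mathrm B&2&2&1\\
\bottomrule
\end{array}$
\end{table}

It remains to fill in the stars. Give edge $j$ the weight
\[
w_j=-1\ \text{ for A or 3(a)},\qquad w_j=0\ \text{ for B, 1 or 2},\qquad w_j=1\ \text{ for C or 3(b)}.
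\]
A star is thus a sign. There are three paths from $V$ to $U$, through $Z$, $X$ and $W$. Computing $h=\log_2\bigl(e(U)/e(V)\bigr)$ along each of them, by the last column of Lemma~\ref{lem:edge}, gives
\begin{equation}\label{eq:signs}
h=w_1+w_4=w_2+w_5=w_3-w_6.
\end{equation}
The solutions are as follows, numbered as in Table~\ref{tab:types}.
\begin{itemize}
\item In pattern (i), the values $h=-2$ and $h=2$ each force all six signs (types 3 and 24). If $h=0$, then $w_1,w_2,w_3$ are free and determine the rest (types 6--9 and 20--23).
\item In pattern (ii), $h=0$. The signs $w_2,w_3$ are free and determine the rest (types 4, 5, 18, 19).
\item In patterns (iii)--(vi), each of the three expressions in \eqref{eq:signs} contains exactly one star. So $h=\pm1$ determines the type (1, 2, 12, 13 for $h=-1$, and 16, 17, 15, 14 for $h=1$).
\item Patterns (vii) and (viii) have no stars (types 10 and 11).
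\end{itemize}
These are the $10+4+8+2=24$ entries of Table~\ref{tab:types}. \qed

\section{Realisation of All 24 Types}\label{sect:realise}

In this section $G$ is finite, $\bK=\bQ$, and $\bL=\bQ(\alpha)$ with $\alpha^2=d\in\{-1,-3\}$. Tensor products are over $\bQ$.

\subsection{Quaternion Algebras}
We use the following standard facts \cite[Ch.\ 14]{Voight}. For each finite set $\Sigma$ of places of $\bQ$ of even size, there is a unique quaternion algebra $D_\Sigma$ over $\bQ$ ramified exactly at $\Sigma$. Multiplication of Brauer classes corresponds to symmetric difference of sets, and $(-1,-1)_\bQ=D_{\{2,\infty\}}$. For a number field $E$, the algebra $D_\Sigma\otimes E$ is split if all local degrees of $E$ above $\Sigma$ are even, and is a division algebra otherwise.

By a theorem of Benard \cite{Benard}, every quaternion division algebra with centre $\bQ$ is the division algebra of a simple factor of $\bQ[F]$ for some finite group $F$. Let $\Delta_\Sigma$ be such a factor for $D_\Sigma$, and put $\Delta_\emptyset=\bQ$.

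\subsection{The Construction}
Put $E_m=\bQ[x]/(x^2-m)$. For $\delta=\pm1$, consider two $C_2$-graded algebras:
\begin{itemize}
\item $P_\delta=E_\delta$, with $x$ odd. It is spanned by the cyclic group $G_0=\langle x\rangle$.
\item $T_\delta\cong M_2(\bQ)$, generated by an even element $x$ and an odd element $y$ with $x^2=\delta$, $y^2=1$ and $xy=-yx$. It is spanned by the dihedral group $G_0=\langle x,y\rangle$ of order 8.
\end{itemize}
Let $\Delta$ be a simple factor of $\bQ[F]$. We shall take either $\Delta_\Sigma$ or the factor $E_{-3}$ of $\bQ[C_3]$. Put $G=F\times G_0$, and let $H$ be the subgroup of elements with even second component. Then $R=\Delta\otimes P_\delta$, or $R=\Delta\otimes T_\delta$, is a graded quotient of $\bQ[G]$.

Write $R_0$ for the even part of $R$. The five algebras of the diamond have the quotients
\[
\bL\otimes R,\qquad\bL\otimes R_0,\qquad R_0,\qquad R,\qquad R\oplus\alpha R,
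\]
where in the last one $\alpha$ commutes with even elements and anticommutes with odd ones. Take $V$ to be a simple $\bL\otimes R_0$-module. We may choose $Z,X,U,W$ to be modules over the other four quotients. Explicitly, the five quotients are the tensor products of $\Delta$ with the following algebras.
\begin{equation}\label{eq:quotients}
\begin{array}{c|ccccc}
&Z&V&X&U&W\\
\hline
P_\delta&E_d\otimes E_\delta&E_d&\bQ&E_\delta&(d,\delta)_\bQ\\
T_\delta&M_2(E_d)&E_d\otimes E_\delta&E_\delta&M_2(\bQ)&M_2(E_{d\delta})
\end{array}
\end{equation}
For the last entry, note that $\alpha x$ is central and has square $d\delta$.

Each quotient is a product of some number $n$ of isomorphic simple algebras. Its dimension is thus $n(\dim M)^2/e(M)$, for any of its simple modules $M$. This dimension doubles along each edge. So by Lemma~\ref{lem:edge}, the number $n$ doubles in Case 1, halves in Case 2, and is otherwise unchanged. The five values of $n$ therefore determine the pattern, and \eqref{eq:quotients} gives Table~\ref{tab:examples}, for every $\Sigma$.

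\begin{table}[ht]
\caption{Examples of the Eight Patterns}\label{tab:examples}
\centering
$\begin{array}{clcc}
\toprule
\text{Pattern}&R&d&n\text{ for }(Z,V,X,U,W)\\
\midrule
\text{(i)}&\Delta_\Sigma\otimes T_{-1}\ \text{ or }\ \Delta_\Sigma\otimes P_{-1}&-3&(1,1,1,1,1)\\
\text{(ii)}&\Delta_\Sigma\otimes P_{-1}&-1&(2,1,1,1,1)\\
\text{(iii)}&\Delta_\Sigma\otimes P_{1}&-1&(2,1,1,2,1)\\
\text{(iv)}&\Delta_\Sigma\otimes T_{1}&-1&(1,2,2,1,1)\\
\text{(v)}&\Delta_\Sigma\otimes T_{-1}&-1&(1,2,1,1,2)\\
\text{(vi)}&E_{-3}\otimes T_{-1}\ \text{ or }\ E_{-3}\otimes P_{-1}&-3&(2,2,1,1,1)\\
\text{(vii)}&E_{-3}\otimes P_{1}&-3&(4,2,1,2,1)\\
\text{(viii)}&E_{-3}\otimes T_{1}&-3&(2,4,2,1,2)\\
\bottomrule
\end{array}$
\end{table}

\subsection{Proof of Theorem B}
We show that the examples of Table~\ref{tab:examples} give every solution of \eqref{eq:signs}. Each $e(M)$ is the dimension of the division algebra underlying the corresponding simple factor, and
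\[
2^{w_4}=e(Z)/e(V),\qquad 2^{w_2}=e(X)/e(V),\qquad 2^{w_3}=e(W)/e(V).
\]
Among the places $2,3,5,7,\infty$, only $5$ splits in $\bQ(i)$, only $7$ splits in $\bQ(\sqrt{-3})$, and only $\infty$ splits in $\bQ(\sqrt3)$. In particular, all five have even local degree in $\bQ(i,\sqrt3)$.

\emph{Pattern (i).} Take $R=\Delta_\Sigma\otimes T_{-1}$, with $\Sigma$ a non-empty subset of $\{2,3,5,7,\infty\}$ of even size. Then $e(U)=e(V)=4$, so $h=0$. The algebras for $Z$, $X$ and $W$ are matrix algebras over
\[
D_\Sigma\otimes\bQ(\sqrt{-3}),\qquad D_\Sigma\otimes\bQ(i),\qquad D_\Sigma\otimes\bQ(\sqrt3).
\]
In each case $e$ is $8$ if this is a division algebra, and $2$ if it is split. Hence
\[
w_4=1\iff7\in\Sigma,\qquad w_2=1\iff5\in\Sigma,\qquad w_3=1\iff\infty\in\Sigma.
\]
Any subset of $\{5,7,\infty\}$ becomes such a set $\Sigma$ after adding $\{2\}$ or $\{2,3\}$. So all eight types with $h=0$ occur. For $R=T_{-1}$ we have $(e(U),e(V))=(1,4)$, so $h=-2$. For $R=\Delta_{\{5,\infty\}}\otimes P_{-1}$ we have $(e(U),e(V))=(8,2)$, so $h=2$.

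\emph{Pattern (ii).} The algebras for $X$, $V$ and $W$ are $\Delta_\Sigma$, $\Delta_\Sigma\otimes\bQ(i)$ and $\Delta_\Sigma\otimes D_{\{2,\infty\}}$. For $\Sigma=\{5,\infty\}$, $\emptyset$, $\{2,\infty\}$ and $\{3,\infty\}$, the triple $(e(X),e(V),e(W))$ is respectively
\[
(4,8,4),\qquad(1,2,4),\qquad(4,2,1),\qquad(4,2,4).
\]
This gives all four values of $(w_2,w_3)$.

\emph{Patterns (iii)--(viii).} In (iii)--(v), the pair $(e(U),e(V))$ is $(1,2)$ for $\Sigma=\emptyset$ and $(4,2)$ for $\Sigma=\{2,\infty\}$. In (vi), it is $(2,4)$ for $T_{-1}$ and $(4,2)$ for $P_{-1}$. So both values $h=\pm1$ occur in each of these patterns. Patterns (vii) and (viii) contain only one type each. \qed

\begin{eg}
Type 21 corresponds to $\Sigma=\{5,\infty\}$ in pattern (i), and the group can be made explicit. Let
\[
F=\langle u,v\mid u^5=v^8=1,\ vuv^{-1}=u^2\rangle.
\]
Setting $u=\zeta_5$ and $v^4=-1$ maps $\bQ[F]$ onto the cyclic algebra $(\bQ(\zeta_5)/\bQ,\ \zeta_5\mapsto\zeta_5^2,\ -1)$. Its Brauer class has order at most two, and is non-trivial exactly at the places where $-1$ is not a local norm from $\bQ(\zeta_5)$. These are $\infty$ and $5$, because norms of units at $5$ are congruent to $1$ modulo $5$, and all other primes are unramified. So this algebra serves as $\Delta_{\{5,\infty\}}$. Thus type 21 occurs over $\bQ(\sqrt{-3})/\bQ$ for
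\[
H=F\times C_4\ \leq\ G=F\times D_8,
\]
with $(e(Z),e(V),e(X),e(U),e(W))=(2,4,8,4,8)$.
\end{eg}

\appendix
\section{The List of Types}

The numbering in Table~\ref{tab:types} is that of \cite[App.\ A]{RT}.

\begin{table}[ht]
\caption{The 24 Types}\label{tab:types}
\centering
\begin{tabular}{r cccccc @{\qquad\quad} r cccccc}
\toprule
Type&\multicolumn{6}{c}{Edges $1,\dots,6$}&Type&\multicolumn{6}{c}{Edges $1,\dots,6$}\\
\midrule
1.&A&A&A&1&1&2&13.&B&B&B&3(a)&3(a)&3(b)\\
2.&A&A&B&2&2&3(b)&14.&B&B&B&3(b)&3(b)&3(a)\\
3.&A&A&A&3(a)&3(a)&3(b)&15.&C&B&C&2&3(b)&1\\
4.&B&A&A&1&3(b)&3(a)&16.&C&C&C&1&1&2\\
5.&B&A&C&1&3(b)&3(b)&17.&C&C&B&2&2&3(a)\\
6.&C&A&A&3(a)&3(b)&3(a)&18.&B&C&A&1&3(a)&3(a)\\
7.&C&A&C&3(a)&3(b)&3(b)&19.&B&C&C&1&3(a)&3(b)\\
8.&A&A&A&3(b)&3(b)&3(a)&20.&C&C&A&3(a)&3(a)&3(a)\\
9.&A&A&C&3(b)&3(b)&3(b)&21.&C&C&C&3(a)&3(a)&3(b)\\
10.&B&B&B&1&1&2&22.&A&C&A&3(b)&3(a)&3(a)\\
11.&B&B&B&2&2&1&23.&A&C&C&3(b)&3(a)&3(b)\\
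12.&A&B&A&2&3(a)&1&24.&C&C&C&3(b)&3(b)&3(a)\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
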